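\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\mathfrak{gt}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\mf}{\mathfrak}
\newcommand{\ca}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\tr}{\on{tr}}
\newcommand{\hh}{{\textstyle\frac12}}

\begin{document}

\title{On the convergence of Kashiwara-Vergne series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
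Let $\g$ be a finite-dimensional Lie algebra. Alekseev and Meinrenken proved that the Kashiwara-Vergne equations have a solution by universal Lie series, with real coefficients, converging on some neighborhood of the origin in $\g\times\g$.

We determine how far such series can converge. (1) There is a universal solution with rational coefficients whose radius of convergence equals that of the Campbell-Hausdorff series at every place of $\Q$. It converges for Hilbert space operators with $\|x\|+\|y\|<\pi$, and its $p$-adic radius is $p^{-1/(p-1)}$ for every prime $p$. All of these radii are optimal. (2) The global form of the conjecture is false for universal series: for $\g=\mf{u}(4)$, no universal solution continues analytically to the largest star-shaped domain on which the equations are regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\g$ be a finite-dimensional real Lie algebra, and let $z=\log(e^xe^y)$ be the Campbell-Hausdorff series. In connection with Duflo's theorem, Kashiwara and Vergne \cite{KV} asked for Lie series $\beta^1,\beta^2$ in $x,y$, convergent near the origin of $\g^2$, such that
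\begin{gather}
(1-e^{-\ad_x})\beta^1+(e^{\ad_y}-1)\beta^2=x+y-\log(e^ye^x),\label{eq:KV1}\\
\tr\big(\ad_x\circ\,\partial_x\beta^1+\ad_y\circ\,\partial_y\beta^2\big)
=\tr\big(h(\ad_x)+h(\ad_y)-h(\ad_z)\big).\label{eq:KV2}
\end{gather}
Here $h(s)=\hh\big(\frac{s}{e^s-1}-1+\frac s2\big)$, and the signs are those of \cite{KV,AET}. By a \emph{universal solution} over a field $K$ of characteristic zero we mean a pair $\beta=(\beta^1,\beta^2)$ of Lie series over $K$ which satisfies \eqref{eq:KV1} in the completed free Lie algebra, and \eqref{eq:KV2} as an identity of formal power series on every finite-dimensional Lie algebra. It is \emph{symmetric} if $\beta^1(x,y)=\beta^2(-y,-x)$.

Alekseev and Meinrenken \cite{AM}, building on work of Torossian \cite{To}, constructed a universal solution over $\R$ that converges on an unspecified neighborhood of the origin. They also raised the question of rationality. Alekseev and Torossian \cite{AT} derived formal solutions, in particular rational ones, from Drinfeld associators. Alekseev, Enriquez and Torossian \cite{AET} made this construction explicit, and proved convergence near the origin for the Knizhnik-Zamolodchikov (KZ) associator. On the arithmetic side, Alekseev, Podkopaeva and \v Severa \cite{APS} found rational associators of $p$-adic radius at least $p^{-p/(p-1)^2}$ for all $p$.

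For the series $z$ itself, the radii are known exactly. Given a homogeneous non-commutative polynomial $f$ in $x,y$, put
\[ |f|_\infty=\sup\big\{\|f(x,y)\|\colon \|x\|+\|y\|\le 1\big\}, \]
where $x,y$ range over bounded operators on Hilbert spaces. Let $|f|_p$ be the largest $p$-adic absolute value of a coefficient of $f$. For a series $f=\sum f_n$ and a place $v$ of $\Q$, define
\[ \rho_v(f)=\big(\limsup_n |f_n|_v^{1/n}\big)^{-1}. \]
Then $\rho_\infty(z)=\pi$ (see \cite{MN,Ca}, and \cite{La} for the history), and classically $\rho_p(z)=p^{-1/(p-1)}$.

Our first result (Theorem \ref{th:main}) is that the Kashiwara-Vergne (KV) equations have a symmetric universal solution over $\Q$ with
\begin{equation}\label{eq:radii}
\rho_\infty(\beta)=\pi,\qquad \rho_p(\beta)=p^{-1/(p-1)}\ \text{ for all primes }p.
\end{equation}
No universal solution has a larger radius at any place. In particular, for every matrix Lie algebra the KV conjecture holds on the whole ball $\|x\|+\|y\|<\pi$. The new analytic input is that the inverse of the KZ monodromy map can be written in terms of a Toeplitz operator, which is invertible throughout this ball.

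One may hope for more. Let $\Omega(\g)$ be the set of $(x,y)\in\g^2$ for which there is a continuous path $z_t$, $0\le t\le 1$, with $z_0=0$ and $e^{z_t}=e^{tx}e^{ty}$, such that $\exp$ is a local diffeomorphism at $tx,ty,z_t$ for all $t$. This is the largest star-shaped open set on which the KV equations are regular, and the natural global conjecture is that a universal solution continues analytically to it. Our second result (Theorem \ref{th:global}) disproves this. For $\g=\mf{u}(4)$ and any $r>\pi$, no universal solution continues even to the part of $\Omega(\g)$ where $\|x\|+\|y\|<r$. Thus $\pi$ remains a barrier when the singular points of the equations are removed.

The paper is arranged as follows. Section \ref{sec:review} recalls how associators give KV solutions, and proves the upper bounds for the radii. Section \ref{sec:toeplitz} establishes the radius $\pi$. Section \ref{sec:rational} treats the finite places and combines all places in one rational solution. It uses, at the finite places only, the recent proof of the Deligne-Drinfeld conjecture \cite{OAI,Wi}. Section \ref{sec:global}, which is independent of Sections \ref{sec:toeplitz} and \ref{sec:rational}, gives the obstruction.\\

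\noindent{\bf Notational conventions.} We write $X=e^x$ and $Y=e^y$. Lie series are regarded as series in the free associative algebra, and $|\beta_n|_v$ is the larger of $|\beta^1_n|_v$, $|\beta^2_n|_v$. Norms of operators and matrices are operator norms, and $\Q_\infty=\R$.

\section{Review of the Kashiwara-Vergne equations}\label{sec:review}
\subsection{Solutions from associators}
Let $\hat{\mf{l}}$ be the completed free Lie algebra on $x,y$ over $K$, and let $E$ be its degree derivation. Put $Z=(XY)^{-1}$. An element $(\lambda,f)$ of the Grothendieck-Teichm\"uller group $\on{GT}(K)$ of \cite{Dr} acts on $\hat{\mf{l}}$ by the automorphism
\begin{equation}\label{eq:GT}
X\mapsto f(X,Z)\,X^\lambda f(X,Z)^{-1},\qquad Z\mapsto Z^\lambda .
\end{equation}
These automorphisms form a pro-algebraic group defined over $\Q$. Its Lie algebra $\gt(K)$ consists of derivations of $\hat{\mf{l}}$. We denote by $F^n\subset\gt(K)$ the subspace of those raising the degree by at least $n$.

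For an associator $\Phi$ with coupling constant $1$, let $\mu_\Phi$ be the automorphism $x\mapsto U_1xU_1^{-1}$, $y\mapsto U_2yU_2^{-1}$, where
\[ U_1=\Phi(x,-x-y),\qquad U_2=e^{-(x+y)/2}\,\Phi(y,-x-y). \]
For $\psi$ in the graded Grothendieck-Teichm\"uller Lie algebra $\grt(K)$, or in its degree completion, let $D_\psi$ be the derivation
\[ x\mapsto[\psi(x,-x-y),x],\qquad y\mapsto[\psi(y,-x-y),y]. \]
We need the following facts from \cite[\S\S4--5]{Dr}, \cite[\S\S5--6]{AT} and \cite[\S2]{AET}.

\begin{theorem}[Drinfeld, Alekseev-Torossian, Alekseev-Enriquez-Torossian]\label{th:known}\
\begin{enumerate}
\item One has $\mu_\Phi(z)=x+y$. The Lie algebra $\gt(K)$ consists of the derivations $\mu_\Phi^{-1}(\lambda E+D_\psi)\mu_\Phi$, with $\lambda\in K$ and $\psi$ in the completion of $\grt(K)$. In particular $\bigoplus_{n\ge1}F^n/F^{n+1}\cong\grt(K)$.
\item Every $\xi\in\gt(K)$ has the form
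\[ \xi(x)=\lambda x+[\beta^1,x],\qquad \xi(y)=\lambda y+[\beta^2,y]. \]
The pair $\beta=\beta(\xi)$ is unique if $x$ is absent from the linear part of $\beta^1$, and $y$ from that of $\beta^2$.
\item The elements with $\lambda(\xi)=1$ are exactly the derivations $\mu_\Phi^{-1}E\mu_\Phi$, as $\Phi$ varies. For these, $\beta(\xi)$ satisfies \eqref{eq:KV1}, and it satisfies \eqref{eq:KV2} with $h$ replaced by a series $\tilde h$ whose even part is $h$.
\end{enumerate}
\end{theorem}

The odd part of $\tilde h$ is removed by symmetrization.

\begin{lemma}\label{lem:sym}
Let $\lambda(\xi)=1$ and $\beta=\beta(\xi)$. The average of $\beta$ and $\beta'=\big(\beta^2(-y,-x),\beta^1(-y,-x)\big)$ is a symmetric universal solution.
\end{lemma}
\begin{proof}
The substitution $(x,y)\mapsto(-y,-x)$ changes the signs of $z$ and of $\log(e^ye^x)$. Hence $\beta'$ satisfies \eqref{eq:KV1}, and it satisfies \eqref{eq:KV2} with $\tilde h(-s)$ in place of $h(s)$.
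\end{proof}

\subsection{Upper bounds for the radii}
\begin{proposition}\label{prop:upper}
Every universal solution over $\C$ has $\rho_\infty(\beta)\le\pi$. Every universal solution over $\Q_p$ has $|\beta_n|_p\ge c\,p^{n/(p-1)}$ for infinitely many $n$, with $c=1$ for odd $p$ and $c=1/4$ for $p=2$.
\end{proposition}
\begin{proof}
Suppose $\rho_\infty(\beta)>\pi$. By \eqref{eq:KV1}, the series $w=\log(e^ye^x)$ is holomorphic on a ball in $\mf{sl}_2(\C)^2$ containing the point $x=y=\frac\pi2 J$, where $J=\on{diag}(i,-i)$. At this point $w=\pi J$, so the differential of $e^w$ has rank at most $1$. But the differential of $e^ye^x$ has rank $3$, a contradiction.

Let $T(s)=s/(e^s-1)=\sum B_ns^n/n!$, and let $a$ be the coefficient of $y$ in $\beta^1$. The terms of \eqref{eq:KV1} linear in $x$ show that the part of $\beta^2$ linear in $x$ is $(T'+aT)(\ad_y)x$ (cf. \cite{AP}). For even $n\ge4$, the coefficient of $y^{n-1}x$ in $\beta^2$ is therefore $B_n/(n-1)!$. By the theorems of von Staudt-Clausen and Legendre, its valuation is $-n/(p-1)$ if $p$ is odd and $n=p^k+p-2$. It is $2-n$ if $p=2$ and $n=2^k+2$.
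\end{proof}

\section{Wiener-Hopf factorization and the radius $\pi$}\label{sec:toeplitz}
\subsection{The monodromy map}
Let $H$ be a complex Hilbert space and $\ca{B}$ its algebra of bounded operators. Let $\ca{N}\subset\ca{B}^2$ be the open set of pairs $(A,B)$ for which the spectra of $A$, $B$ and $A+B$ lie in the strip $|\on{Im}|<\pi$. Consider the equation
\begin{equation}\label{eq:KZ}
\frac{d\Psi}{ds}=\frac1{2\pi i}\Big(\frac As-\frac{A+B}{s-1}\Big)\Psi .
\end{equation}
For $(A,B)\in\ca{N}$, the spectra of $\ad_A/2\pi i$ and $\ad_{A+B}/2\pi i$ contain no non-zero integer. The Frobenius method thus gives solutions $\Psi_0\sim s^{A/2\pi i}$ and $\Psi_1\sim(1-s)^{-(A+B)/2\pi i}$ on $(0,1)$, holomorphic in $(A,B)$. The KZ associator $\Phi$ is defined by $\Phi(A,-A-B)=\Psi_1^{-1}\Psi_0$. It follows that the corresponding $U_1,U_2$ are holomorphic on $\ca{N}$, and so is
\[ M(A,B)=(U_1AU_1^{-1},\,U_2BU_2^{-1}). \]
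Let $R$ be the local inverse of $M$ at the origin. Then $\mu=\mu_\Phi$ acts on series by composition with $M$, and $\mu^{-1}$ by composition with $R$. For small $(x,y)=M(A,B)$, Theorem \ref{th:known} gives
\begin{equation}\label{eq:prod}
e^xe^y=e^{A+B}.
\end{equation}

Let $\Psi_\pm$ be the continuations of $\Psi_1$ to the upper and lower half planes. The local forms of $\Psi_1$ at $1$, and of $\Psi_0=\Psi_1U_1$ at $0$, show that on the real line $G=\Psi_-^{-1}\Psi_+$ is the step function
\begin{equation}\label{eq:G}
G=e^x\ \text{ on }(-\infty,0),\qquad G=1\ \text{ on }(0,1),\qquad G=e^xe^y\ \text{ on }(1,\infty).
\end{equation}
Finally, put $\gamma(A,B)=\Psi_-(-i)$. This is a holomorphic function on $\ca{N}$ with invertible values, equivariant under conjugation.

\subsection{Inverting the monodromy map}
An operator $T$ is \emph{strictly accretive} if $\on{Re}\langle Tv,v\rangle\ge c\|v\|^2$ for some $c>0$. Such an operator is invertible, and its inverse and its compressions are again strictly accretive.

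\begin{definition}
A pair $(x,y)\in\ca{B}^2$ is \emph{sectorial} if there is an operator $C$ such that $C$, $Ce^x$ and $Ce^xe^y$ are strictly accretive. Let $\ca{S}$ be the open star-shaped set of pairs such that $(tx,ty)$ is sectorial for all $t\in[0,1]$.
\end{definition}

For a sectorial pair and $s\ge0$, the operators $C(e^x+s)$, $Ce^x(e^y+s)$ and $C(e^xe^y+s)$ are strictly accretive. So the spectra of $e^x$, $e^y$, $e^xe^y$ avoid $(-\infty,0]$. The next lemma uses the angle estimate familiar from the Magnus expansion \cite{Ca}.

\begin{lemma}\label{lem:ball}
The set $\ca{S}$ contains the ball $\|x\|+\|y\|<\pi$, and all pairs of self-adjoint operators.
\end{lemma}
\begin{proof}
Along a curve $s\mapsto e^{sa}v$, both the direction and the logarithm of the length change with speed at most $\|a\|$. Hence
\[ \on{Re}\langle e^ae^bv,v\rangle\ge e^{-\ell}\cos\ell\,\|v\|^2\quad\text{if}\quad\|a\|+\|b\|\le\ell<\pi/2. \]
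Join $1$ to $e^xe^y$ by the arcs $e^{sx}$ and $e^xe^{sy}$, $0\le s\le1$, assigning them the lengths $\|x\|$ and $\|y\|$. Let $C^{-1}$ be the midpoint of this path. Then each of $C,Ce^x,Ce^xe^y$ is a product $e^ae^b$ with $\|a\|+\|b\|\le\hh(\|x\|+\|y\|)$. For self-adjoint $x,y$, take $C=e^{-x}$.
\end{proof}

The reduction of a monodromy problem to a singular integral equation goes back to Plemelj, and the invertibility of Toeplitz operators with sectorial symbol is classical \cite{BS}. We combine the two.

\begin{proposition}\label{prop:R}
The germ $R$ extends to a holomorphic map $\ca{S}\to\ca{N}$.
\end{proposition}
\begin{proof}
Identify the upper half plane with the unit disk by $\zeta=(s-i)/(s+i)$. Let $\ca{H}$ be the $H$-valued Hardy space of the disk, with $H\subset\ca{H}$ the constants, and let $P_+\colon L^2\to\ca{H}$ be the orthogonal projection. For any $(x,y)$, define $G$ by \eqref{eq:G} and put $T_G=P_+G|_{\ca{H}}$. This operator depends holomorphically on $(x,y)$.

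If $(x,y)$ is sectorial, then $CT_G=T_{CG}$ is strictly accretive, so $T_G$ is invertible. Define $N(\zeta)\in\ca{B}$ by
\[ N(\zeta)v=(T_G^{-1}v)(\zeta),\qquad v\in H. \]
Then $N(0)C^{-1}$ is the compression of $T_{CG}^{-1}$ to $H$, so $N(0)$ is invertible. The Taylor coefficients of $N^{-1}dN$ at $\zeta=0$ are therefore holomorphic on $\ca{S}$. Since $1/s$ and $1/(s-1)$ have linearly independent $1$-jets at $s=i$, there is a unique holomorphic map $R'=(A',B')\colon\ca{S}\to\ca{B}^2$ such that
\[ -N^{-1}\frac{dN}{ds}\quad\text{and}\quad\frac1{2\pi i}\Big(\frac{A'}s-\frac{A'+B'}{s-1}\Big) \]
have the same $1$-jet at $s=i$.

Suppose that $(x,y)$ is small, and let $(A,B)=R(x,y)$. Near each of the three singular points $\zeta_j$, the functions $\Psi_\pm^{-1}$ are $O(|\zeta-\zeta_j|^{-1/4})$. So for $v\in H$, the functions $\Psi_\pm^{-1}v$ lie in the Hardy spaces of the disk and of its exterior, respectively. From $G\Psi_+^{-1}=\Psi_-^{-1}$ we get $T_G(\Psi_+^{-1}v)=\gamma^{-1}v$, that is, $N=\Psi_+^{-1}\gamma$. By \eqref{eq:KZ}, $R'=\Ad_{\gamma^{-1}}(A,B)$. Equivariance gives $\gamma(R')=\gamma(A,B)$, hence
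\begin{equation}\label{eq:RR}
R=\Ad_{\gamma(R')}R'
\end{equation}
near the origin. This formula gives the required extension, once we know that $R'(\ca{S})\subset\ca{N}$.

Fix $(x,y)\in\ca{S}$, and write $(A'_t,B'_t)=R'(tx,ty)$. This is holomorphic for $t$ near $[0,1]$. Suppose that $t_0\in(0,1]$ is the first value for which it does not lie in $\ca{N}$. For $t<t_0$, define $R$ by \eqref{eq:RR}. The identities $M\circ R=\on{id}$ and \eqref{eq:prod} persist by analytic continuation. Thus $e^{A'_t}$, $e^{B'_t}$, $e^{A'_t+B'_t}$ are similar to $e^{tx}$, $e^{ty}$, $e^{tx}e^{ty}$. For $t\in[0,1]$, the spectra of the last three operators stay in a compact subset of $\C\setminus(-\infty,0]$. So there is $c<\pi$ such that the spectra of $A'_t$, $B'_t$, $A'_t+B'_t$ lie in $|\on{Im}|\le c$ for all $t<t_0$.

Now $\max(\pm\on{Im}\on{Spec}A'_t)$ is the logarithm of the spectral radius of $e^{\mp iA'_t}$. By Vesentini's theorem it is subharmonic in $t$ \cite[\S6.4]{Ra}. A segment is non-thin at its endpoint \cite[\S3.8]{Ra}, so the value at $t_0$ equals the upper limit as $t\uparrow t_0$, which is at most $c$. The same applies to $B'_t$ and $A'_t+B'_t$. Hence $(A'_{t_0},B'_{t_0})\in\ca{N}$, a contradiction.
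\end{proof}

\begin{theorem}\label{th:inf}
Let $\mu$ be defined by the KZ associator, and let $\xi=\mu^{-1}(\lambda E+D_\psi)\mu$, where $\lambda\in\C$ and $\psi\in\grt(\C)$ is a Lie polynomial. Then $\beta(\xi)$ is the Taylor series of a holomorphic function on $\ca{S}$, and $\rho_\infty(\beta(\xi))\ge\pi$.
\end{theorem}
\begin{proof}
Write $D=\lambda E+D_\psi$, so that $D(x)=\lambda x+[d_1,x]$ and $D(y)=\lambda y+[d_2,y]$ with Lie polynomials $d_j$. Applying $\mu^{-1}D$ to $\mu(x)$ and $\mu(y)$ gives, up to linear terms,
\[ \beta^j=\big(D(U_j)U_j^{-1}+U_jd_jU_j^{-1}\big)\circ R. \]
The expression in parentheses is holomorphic on $\ca{N}$, since $D$ is a polynomial vector field. So the first claim follows from Proposition \ref{prop:R}.

Fix $a,b\ge0$ with $a+b<\pi$. For each $n,j$, choose a pair with $\|x\|\le a$, $\|y\|\le b$ at which $\|\beta^j_n\|$ is at least half its supremum over all such pairs. Let $(x,y)$ be the direct sum of these pairs. By Lemma \ref{lem:ball}, $t\mapsto\beta(tx,ty)$ is holomorphic on a disk of radius greater than $1$. Hence the suprema are bounded in $n$. For $r<\pi$, finitely many such boxes cover the ball $\|x\|+\|y\|\le r$. So $|\beta_n|_\infty r^n$ is bounded.
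\end{proof}

\begin{remark}
Take $\lambda=1$ and $\psi=0$, pass to the real parts of the coefficients, and symmetrize. The result is a real universal solution with $\rho_\infty=\pi$. By Lemma \ref{lem:ball}, it continues analytically to a neighborhood of all pairs of Hermitian matrices, however large.
\end{remark}

\subsection{Analyticity on Lie algebras}
The estimate for operators controls abstract Lie algebras as well.

\begin{corollary}\label{cor:lie}
Let $\beta$ be a real universal solution with $\rho_\infty(\beta)=\pi$. Then $\beta$ converges absolutely in each of the following cases:
\begin{enumerate}
\item $\g\subset\mf{gl}_N(\C)$, and $\|x\|+\|y\|<\pi$;
\item $\g$ is finite-dimensional with a Euclidean norm, and $\|\ad_x\|+\|\ad_y\|<\pi$;
\item $\g$ is a Banach Lie algebra with $\|[a,b]\|\le\|a\|\|b\|$, and $\|x\|^{2/3}+\|y\|^{2/3}<\pi^{2/3}$.
\end{enumerate}
In the first two cases, \eqref{eq:KV1} and \eqref{eq:KV2} hold on the whole domain.
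\end{corollary}
\begin{proof}
Case (1) is immediate. Write $\beta_n^j=\sum_w c_ww$ as a combination of words. By the Dynkin-Specht-Wever lemma, $n\beta^j_n=\sum c_w[w]$, where $[w]$ is the right-nested bracket. For (2), consider the operators
\[ \hat x=\begin{pmatrix}\ad_x&\epsilon x\\0&0\end{pmatrix},\qquad
\hat y=\begin{pmatrix}\ad_y&\epsilon y\\0&0\end{pmatrix} \]
on $\g\oplus\R$. The upper right entry of $\beta^j_n(\hat x,\hat y)$ is $\epsilon n\beta^j_n(x,y)$, and $\|\hat x\|+\|\hat y\|<\pi$ for small $\epsilon$.

For (3), let $s+t=1$. Evaluate $\beta^j_n$ on $s$ and $t$ times the two left creation operators of the full Fock space, and apply it to the vacuum. This gives $\sum c_w^2\,w(s,t)^2\le|\beta_n|_\infty^2$. By the Cauchy-Schwarz inequality,
\[ \|\beta^j_n(x,y)\|\le|\beta_n|_\infty\big(\|x\|^2/s^2+\|y\|^2/t^2\big)^{n/2}. \]
Now minimize over $s,t$.

In cases (1) and (2) the series $z$ converges too, and the eigenvalues of $\ad_x,\ad_y,\ad_z$ have imaginary parts in $(-2\pi,2\pi)$. So the equations hold by analytic continuation.
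\end{proof}

The same estimate with $s=t=\hh$ gives $\sum|c_w|\le(2\sqrt2)^n|\beta_n|_\infty$. Hence $\beta$ is strongly convergent in the sense of \cite{AM}, with exponential rate at most $2\sqrt2/\pi$.

\section{A rational solution}\label{sec:rational}
\subsection{The convergent elements of $\gt$}
For $\xi\in\gt(\Q_v)$ with $\beta=\beta(\xi)$, and $k\ge1$, put
\[ \|\xi\|_{\infty,k}=\sup_n|\beta_n|_\infty(\pi-1/k)^n,\qquad
\|\xi\|_{p,k}=\sup_n|\beta_n|_p\,p^{-n/(p-1)} . \]
Let $\ca{C}_v\subset\gt(\Q_v)$ be the subspace on which all the seminorms $\|\cdot\|_{v,k}$ are finite. At the finite places we use three known results.
\begin{enumerate}
\item[(G1)] The action of $\on{Gal}(\bar\Q/\Q)$ on the fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ gives a subgroup $\Gamma_p\subset\on{GT}(\Q_p)$. For its elements $(\lambda,f)$, the series $f$ lies in the pro-$p$ completion of the free group, and $\lambda$ runs through $\Z_p^\times$ \cite{Dr}.
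\item[(G2)] For each odd $m\ge3$, the group $\Gamma_p$ contains an element $(1,f)$ such that $\log f$ starts in degree $m$, with a non-zero coefficient of $\ad_x^{m-1}y$. This is due to Ihara \cite{Ih} and rests on Soul\'e's non-vanishing theorem; see also \cite{HM}.
\item[(DD)] The Lie algebra $\grt(\Q)$ is freely generated by one element in each odd degree $m\ge3$, having a non-zero coefficient of $\ad_x^{m-1}y$ \cite{OAI,Wi}.
\end{enumerate}
The idea of estimating elements of $\gt(\Q_p)$ by means of the Galois action is taken from \cite{APS}, whose appendix gives a denominator estimate for elements with $\lambda=1$. We need in addition that the convergent elements are dense.

\begin{proposition}\label{prop:dense}
For every place $v$ and every $n$, the map $\ca{C}_v\to\gt(\Q_v)/F^n$ is surjective.
\end{proposition}
\begin{proof}
For $v=\infty$, the derivations of Theorem \ref{th:inf} surject onto $\gt(\C)/F^n$. Their real parts lie in $\ca{C}_\infty$, since $|\cdot|_\infty$ is invariant under conjugation of the coefficients.

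Let $v=p$ and $r=p^{-1/(p-1)}$. Consider the Banach algebra of series $\sum c_ww$ in $x,y$ with finite norm $\sup|c_w|_p\,r^{\deg w}$. Since $|1/n!|_p\le r^{1-n}$, the substitutions $\exp-1$ and $\log(1+\cdot)$ do not increase this norm. It is therefore unchanged if we expand in words in $X-1,Y-1$.

The centralizer of $x$ in $\mathbb{F}_p\langle x,y\rangle$ is $\mathbb{F}_p[x]$. So $|[\beta^1_n,x]|_p=|\beta_n^1|_p$, and likewise for $y$. It follows that $\ca{C}_p$ consists exactly of the elements of $\gt(\Q_p)$ which are bounded operators on our Banach algebra. In particular, it is a Lie subalgebra.

Let $(\lambda,f)\in\Gamma_p$ with $\lambda\equiv1\bmod p^2$, and let $a$ be the automorphism \eqref{eq:GT}. It preserves $\Z_p\langle\!\langle X-1,Y-1\rangle\!\rangle$. It multiplies a word of length $k$ in $X-1,Y-1$ by $\lambda^k$, modulo longer words. Hence $\|a-1\|\le r<1$, and the series $\log a$ converges in operator norm. Its sum is $\lim_k(a^{p^k}-1)/p^k$, which is a tangent vector to the group \eqref{eq:GT}. Thus $\log a\in\ca{C}_p$, and $\lambda(\log a)=\log\lambda$.

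By (G1), $\ca{C}_p$ surjects onto $\gt(\Q_p)/F^1$. The leading terms of the elements of $\ca{C}_p\cap F^1$ span a graded Lie subalgebra of $\grt(\Q_p)$. By (G2), in each odd degree $m\ge3$ it contains an element with non-zero coefficient of $\ad_x^{m-1}y$. This coefficient vanishes on brackets, so by (DD) these elements generate $\grt(\Q_p)$.
\end{proof}

\subsection{Approximation at all places}
\begin{theorem}\label{th:main}
There is a symmetric universal solution $\beta$ with rational coefficients such that $\rho_\infty(\beta)=\pi$, and such that for every prime $p$ there is a constant $C_p$ with
\[ |\beta_n|_p\le C_p\,p^{n/(p-1)}\quad\text{for all }n. \]
In particular \eqref{eq:radii} holds. No universal solution has a larger radius at any place.
\end{theorem}
\begin{proof}
Enumerate the places as $v_1,v_2,\ldots$. We construct a compatible sequence $\xi_n\in\gt(\Q)/F^n$ with $\lambda(\xi_n)=1$, together with lifts $\xi_{n,v}\in\ca{C}_v$ for $v\in\{v_1,\ldots,v_n\}$, such that
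\begin{equation}\label{eq:cauchy}
\|\xi_{n+1,v}-\xi_{n,v}\|_{v,n}\le2^{-n}.
\end{equation}
Proposition \ref{prop:dense} provides the first step.

Suppose that $\xi_n$ and its lifts are given. The lifts of $\xi_n$ to $\gt(\Q)/F^{n+1}$ form a finite-dimensional affine space over $\Q$, and each $\xi_{n,v}$ defines a $\Q_v$-point of it. By Proposition \ref{prop:dense}, there are linear sections $s_v\colon F^n/F^{n+1}\to\ca{C}_v\cap F^n$. By weak approximation, we can choose a rational point $\xi_{n+1}$ so close to the $n$ given points that
\[ \xi_{n+1,v}=\xi_{n,v}+s_v(\xi_{n+1}-\xi_{n,v}) \]
satisfies \eqref{eq:cauchy} for $v=v_1,\ldots,v_n$. At $v_{n+1}$, take any lift of $\xi_{n+1}$.

Let $\xi\in\gt(\Q)$ be the limit of the $\xi_n$. For fixed $v$, each coefficient of $\beta(\xi_{n,v})$ eventually equals that of $\beta(\xi)$. The seminorms $\|\cdot\|_{v,k}$ increase with $k$, so by \eqref{eq:cauchy} each of them is bounded along the sequence $\xi_{n,v}$. Hence $\xi\in\ca{C}_v$ for all $v$. The symmetrization of Lemma \ref{lem:sym} preserves these estimates up to a constant. Proposition \ref{prop:upper} gives the reverse inequalities for the radii.
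\end{proof}

If only the place $\infty$ is imposed, the proof does not use (G1), (G2) or (DD).

\section{The obstruction to a global solution}\label{sec:global}
\begin{theorem}\label{th:global}
Let $r>\pi$. No real universal solution is the Taylor series of a real-analytic function on
\[ \Omega_r=\{(x,y)\in\Omega(\mf{u}(4))\colon\|x\|+\|y\|<r\}. \]
\end{theorem}

The first KV equation makes $\beta$ into a primitive of a certain $2$-form. This form has a non-zero period on small spheres, each of which meets the complement of $\Omega(\mf{u}(4))$ in a single point. The second equation allows us to transport the primitive along a flow, and so to fill in the missing point.

Suppose that $\beta$ is analytic on $\Omega_r$. Adding scalars to $x$ and $y$ changes $\beta$ by a linear function of these scalars. Since the fibers of $\Omega_r$ modulo scalars are convex, $\beta$ extends to the star-shaped set $\Omega'=\Omega_r+(i\R)^2$. We work near the point $q_0$ given by
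\[ x=i\on{diag}(\pi,\pi/2,0,0),\qquad y=i\on{diag}(0,0,-\pi,-\pi/2). \]
After subtracting scalars, it satisfies $\|x\|+\|y\|=\pi$. Put $g=YX$, and let $w=\log g$ be defined by continuation along rays. At $q_0$ we have $g=\on{diag}(-1,i,-1,-i)$.

\subsection{The KV equations in terms of differential forms}
Define a real $1$-form on $\Omega'$ by
\[ \alpha=\tr(\beta^1\,dX\,X^{-1})+\tr(\beta^2\,Y^{-1}dY). \]
For a matrix $c$, let $v_c$ be the vector field $([c,x],[c,y])$. Equation \eqref{eq:KV1} says that
\begin{equation}\label{eq:moment}
\alpha(v_c)=\tr\big(c\,(x+y-w)\big).
\end{equation}
Let $\chi(s)=(\sinh s-s)/s^2$, and define a $2$-form $\varpi$ on the Lie algebra by $\varpi_x(u,u')=\tr(u\,\chi(\ad_x)u')$. Put
\[ \sigma=x^*\varpi+y^*\varpi-w^*\varpi+\hh\tr(Y^{-1}dY\wedge dX\,X^{-1}). \]
Up to conventions, this is the form used for quadratic Lie algebras in \cite{AM02}. The proof of the following lemma is deferred to the appendix.

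\begin{lemma}\label{lem:sigma}
One has $d\alpha=\sigma$.
\end{lemma}

Let $\ca{Z}\subset\mf{u}(4)^2$ be the manifold of pairs of rank $2$ matrices whose images $V_1,V_2$ are complementary. It is a cone containing $q_0$. Let $Q_1,Q_2$ be the projections defined by $\C^4=V_1\oplus V_2$. On the complexification of $\ca{Z}$, near $q_0$, consider the flow
\begin{equation}\label{eq:flow}
X\mapsto e^{i\theta Q_1}X,\qquad Y\mapsto Ye^{i\theta Q_2}.
\end{equation}
It preserves $V_1,V_2$, and multiplies $g$ by $e^{i\theta}$. (This is a form of Katz's middle convolution, cf. \cite{DR}.) Let $\nu_\C$ be its generator, and let $\nu$ be the real part of $\nu_\C$ along $\ca{Z}$. Explicitly,
\[ \nu(X)=iQX,\qquad\nu(Y)=iY(1-Q),\qquad Q=\hh(Q_1+Q_1^*). \]
Thus $\nu$ is a real vector field on $\ca{Z}$ with $\nu(g)=ig$. Denote its flow by $\varphi_\theta$.

\begin{lemma}\label{lem:phi}
At points of $\ca{Z}\cap\Omega'$ near $q_0$ such that $\|w\|<2\pi$ along the ray from the origin, $\alpha(\nu)$ equals a function $\phi(x,y,w)$ which is independent of $\beta$ and analytic for $\|w\|<2\pi$.
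\end{lemma}
\begin{proof}
Evaluate $\beta$ on the elements
\[ \begin{pmatrix}x&v_1\\0&0\end{pmatrix},\qquad\begin{pmatrix}y&v_2\\0&0\end{pmatrix} \]
of $\mf{gl}_4\ltimes\C^4$. The upper right entry of $\beta^j$ has the form $b_{j1}v_1+b_{j2}v_2$. We compute with formal power series along a ray in $\ca{Z}$, on which $Q_1,Q_2$ are constant. Put $\varepsilon(s)=(e^s-1)/s$. The upper right entry of \eqref{eq:KV1} gives
\begin{align*}
(1-X^{-1})b_{11}+(Y-1)b_{21}&=X^{-1}\beta^1\varepsilon(x)+1-\varepsilon(w)^{-1}Y\varepsilon(x),\\
(1-X^{-1})b_{12}+(Y-1)b_{22}&=Y\beta^2Y^{-1}\varepsilon(y)+1-\varepsilon(w)^{-1}\varepsilon(y).
\end{align*}
Apply $Q_1$ to the first equation and $Q_2$ to the second. We obtain
\begin{align*}
xb_{11}&=\varepsilon(x)^{-1}XQ_1\big(X^{-1}\beta^1\varepsilon(x)+1-\varepsilon(w)^{-1}Y\varepsilon(x)\big),\\
yb_{22}&=\varepsilon(y)^{-1}Q_2\big(Y\beta^2Y^{-1}\varepsilon(y)+1-\varepsilon(w)^{-1}\varepsilon(y)\big).
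\end{align*}
Subtracting \eqref{eq:KV2} for $\mf{gl}_4$ from \eqref{eq:KV2} for $\mf{gl}_4\ltimes\C^4$ gives
\[ \tr(xb_{11}+yb_{22})=\tr\big(h(x)+h(y)-h(w)\big). \]
Consequently
\[ \tr(\beta^1XQ_1X^{-1})+\tr(\beta^2Y^{-1}Q_2Y) \]
is a function of $x,y,w$ of the stated kind. This identity no longer involves the $b_{jk}$, and it continues analytically along the ray. The displayed expression is $\alpha(-i\nu_\C-v_{Q_1})$. Now use \eqref{eq:moment} and take real parts.
\end{proof}

\subsection{The singular locus}
From now on we work in a small neighborhood of $q_0$ in $\ca{Z}$. Write
\[ x=i(a_1e_1e_1^*+a_2e_2e_2^*),\qquad y=i(a_3e_3e_3^*+a_4e_4e_4^*), \]
with unit vectors $e_1\perp e_2$ and $e_3\perp e_4$ near the standard basis.

Let $P$ be the spectral subspace of $g$ for the two eigenvalues near $-1$, and let $\Pi$ be its spectral projection. Choose an isometry $u\colon\C^2\to P$ depending analytically on $\Pi$ alone. Let $m$ be the traceless part of $-i\log(-u^*gu)$. It takes values in the space $\R^3$ of traceless Hermitian $2\times2$ matrices. The flow $\varphi_\theta$ preserves $\Pi$, $u$ and $m$.

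Starting at $q_0$, change $a_1$ by $\delta$ and replace $e_3$ by $e_3+\epsilon e_1$. To first order,
\[ -g|_P=1+\begin{pmatrix}i\delta&2\epsilon\\-2\bar\epsilon&0\end{pmatrix}. \]
So $m$ is a submersion, and $\ca{M}=m^{-1}(0)$ is an analytic submanifold of codimension $3$. At $q\in\ca{M}$, the radial derivative of $m$ is the traceless part $k(q)$ of $-iu^*(x+y)u$. Since $k(q_0)\ne0$, the set
\[ \Sigma=\{tq\colon q\in\ca{M},\ t\ge1\} \]
is, near $q_0$, a submanifold of codimension $2$ with boundary $\ca{M}$.

Let $w'$ be the smooth function equal to $\log(-g)$ on $P$ and to $\log g$ on $P^\perp$. Off $\ca{M}$,
\begin{equation}\label{eq:w}
w=w'-i\pi\,u\,\frac m{\|m\|}\,u^*
\end{equation}
is a smooth logarithm of $g$. Its eigenvalues differ by less than $2\pi$ in absolute value, and its norm is close to $\pi$. At $tq_0$, for $t$ slightly less than $1$, it equals $t(x+y)$. It follows that every point near $q_0$ and off $\Sigma$ lies in $\Omega'$, and that $w$ is given there by \eqref{eq:w}. In particular, $\alpha$ is smooth off $\Sigma$, while $\sigma$ and $\phi$ extend smoothly to the complement of $\ca{M}$.

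\begin{lemma}\label{lem:rotate}
There are points $q\in\ca{M}$ arbitrarily near $q_0$ such that the direction of $k(\varphi_\theta q)$ is not constant for $\theta$ near $0$.
\end{lemma}
\begin{proof}
On $\ca{M}$, the matrix $g$ acts on $P$ by a scalar $e^{i\vartheta}$ with $\vartheta$ near $\pi$. For $v\in P$, write $v=\sum c_j(v)e_j$. Comparing coefficients in
\[ (e^{i\vartheta}-1)v=(X-1)v+e^{i\vartheta}(1-Y^{-1})v \]
gives
\begin{equation}\label{eq:kappa}
e_j^*v=\kappa_jc_j(v),\qquad\kappa_j=e^{\pm i(\vartheta-a_j)/2}\,\frac{\sin(\vartheta/2)}{\sin(a_j/2)},
\end{equation}
with the upper sign for $j=1,2$. Let $\Lambda_j=\Pi e_je_j^*|_P=\kappa_j\,\Pi e_j\otimes c_j$.

Under the complex flow \eqref{eq:flow}, the $e_j$ remain eigenvectors, $\Pi$ and the $c_j$ are unchanged, and $\theta$ is added to $\vartheta$ and to each $a_j$. Formula \eqref{eq:kappa} remains valid, with $e_j^*$ replaced by the dual eigenvector. Therefore
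\begin{equation}\label{eq:Lambda}
\Lambda_j(\theta)=\frac{\sin((\vartheta+\theta)/2)}{\sin(\vartheta/2)}\,\frac{\sin(a_j/2)}{\sin((a_j+\theta)/2)}\,\Lambda_j(0).
\end{equation}
The derivatives of $a_j$ and $\Lambda_j$ along $\nu_\C$ are thus real and Hermitian, respectively. So they agree with the derivatives along $\nu$, and \eqref{eq:Lambda} also holds along $\varphi_\theta$.

Now $k(\varphi_\theta q)$ is the traceless part of $\sum_j(a_j+\theta)\Lambda_j(\theta)$. The four functions $(a_j+\theta)/\sin((a_j+\theta)/2)$ are linearly independent, as one sees from their poles. Hence, if the direction of $k(\varphi_\theta q)$ is constant, then the $\Lambda_j(0)$ commute.

We can choose $q$ so that $e_2^*e_4$, $e_2^*e_3$ and $e_4^*e_1$ are all non-zero. Indeed, their squared moduli are analytic on $\ca{M}$, and none vanishes identically. For the first, tilt $e_2$ towards $e_4$ at $q_0$. For the second, tilt $e_2$ towards $e_3$ and adjust $a_1$. For the third, tilt $e_4$ towards $e_1$ and adjust $a_3$.

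For $j=2,4$, Equation \eqref{eq:kappa} gives the following relations on $P$:
\begin{align*}
(1-\kappa_2)c_2+(e_2^*e_3)c_3+(e_2^*e_4)c_4&=0,\\
(1-\kappa_4)c_4+(e_4^*e_1)c_1+(e_4^*e_2)c_2&=0.
\end{align*}
Here $\kappa_4$ is near $1+i$. If $c_1(v)=c_2(v)=0$, the second relation gives $c_4(v)=0$, and then the first gives $c_3(v)=0$. If $c_2(v)=c_3(v)=0$, the first gives $c_4(v)=0$, and then the second gives $c_1(v)=0$. Also $c_1,c_3$ are independent on $P$, since this is so at $q_0$. Thus $c_1,c_2,c_3$ are pairwise independent on $P$. So $\Lambda_1,\Lambda_2,\Lambda_3$ are pairwise non-proportional Hermitian operators of rank one on a plane, and they cannot all commute.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}
Choose $q$ as in Lemma \ref{lem:rotate}, and a small $\theta$ such that $k(\varphi_\theta q)$ is not parallel to $k(q)$. Take a $3$-dimensional slice through $q$ on which $m$ is a coordinate system. Let $S_\delta$ be the sphere $\|m\|=\delta$ in this slice.

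For $\tau$ between $0$ and $\theta$, the image of the slice under $\varphi_\tau$ is transverse to $\ca{M}$. It meets $\Sigma$ in a curve which, in the coordinates $m$, starts at $0$ with tangent $k(\varphi_\tau q)$. So for small $\delta$ there is exactly one point $n(\tau)\in S_\delta$ with $\varphi_\tau n(\tau)\in\Sigma$. It depends smoothly on $\tau$, and $n(\theta)\ne n(0)$.

By Lemmas \ref{lem:sigma} and \ref{lem:phi}, $L_\nu\alpha=\iota_\nu\sigma+d\phi$ off $\Sigma$. Hence, on $S_\delta$,
\[ \alpha=\varphi_\theta^*\alpha-\int_0^\theta\varphi_\tau^*(\iota_\nu\sigma+d\phi)\,d\tau \]
away from the nowhere dense curve $n(\tau)$. The integral is smooth on all of $S_\delta$, since the flow preserves $\|m\|$. By continuity, the identity holds away from $n(0)$ and $n(\theta)$. Its right hand side is smooth at $n(0)$. Thus $\alpha|_{S_\delta}$ extends to a smooth primitive of $\sigma$, and
\[ \int_{S_\delta}\sigma=0\quad\text{for all small }\delta. \]

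All terms of $\sigma$ other than $-w^*\varpi$ are smooth across $\ca{M}$, so their integrals tend to zero with $\delta$. Parametrize $S_\delta$ by $n=m/\delta$. By \eqref{eq:w}, $w|_{S_\delta}$ converges in the $C^1$ topology to the map
\[ n\mapsto w'(q)-i\pi\,u(q)\,n\,u(q)^*. \]
This map is a diffeomorphism onto an orbit of $\on{SU}(P)$. On the tangent planes of the orbit, $\ad_w$ has eigenvalues $\pm2\pi i$, and $\chi(\pm2\pi i)\ne0$. So $\varpi$ restricts to an area form, and $\int_{S_\delta}\sigma$ has a non-zero limit. This contradiction proves the theorem.\qed\\

We end with two questions that our arguments leave open.
\begin{enumerate}
\item The constants $C_p$ in Theorem \ref{th:main} are not explicit. Unlike \cite{APS}, we have no control over which primes divide the denominators in a given degree. Can one take $C_p=1$ for all odd $p$ while keeping $\rho_\infty=\pi$? By Proposition \ref{prop:upper}, this would be best possible.
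\item Theorem \ref{th:global} concerns universal series. Does every finite-dimensional $\g$ admit an equivariant solution on $\Omega(\g)$, if the solution is allowed to depend on $\g$?
\end{enumerate}

\appendix
\section{The differential of $\alpha$}
Here we prove Lemma \ref{lem:sigma}. By analytic continuation, it suffices to do so for formal power series on $\mf{gl}_N^2$, for all $N$. Write $\theta^L_X=X^{-1}dX$ and $\theta^R_X=dX\,X^{-1}$. Since $\hh(\theta_X^L+\theta_X^R)=\frac{\sinh\ad_x}{\ad_x}dx$, we have
\[ \iota(v_c)\,x^*\varpi=\tr\big(c\,(\hh(\theta_X^L+\theta_X^R)-dx)\big), \]
and similarly for $y$ and $w$. Using $\theta_g^L=\Ad_{X^{-1}}\theta^L_Y+\theta_X^L$ and $\theta_g^R=\theta_Y^R+\Ad_Y\theta_X^R$, we find
\[ \iota(v_c)(x^*\varpi+y^*\varpi-w^*\varpi)=-d\tr\big(c(x+y-w)\big)+\hh\tr(c\,\eta), \]
where $\eta=(1-\Ad_Y)\theta_X^R+(1-\Ad_{X^{-1}})\theta_Y^L$. The contraction of $v_c$ with the last term of $\sigma$ is $-\hh\tr(c\,\eta)$. Thus
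\[ \iota(v_c)\sigma=-d\tr\big(c(x+y-w)\big). \]
Since $\alpha$ is invariant, \eqref{eq:moment} gives the same value for $\iota(v_c)d\alpha$. So $\omega=d\alpha-\sigma$ satisfies $\iota(v_c)\omega=0$.

A universal $2$-form with this property vanishes (cf. \cite{CBEG}). To see this, put $x_1=x$ and $x_2=y$, and write
\[ \omega(v,v')=\sum_j\tr\big(L_j(v)\,v'_j\big),\qquad L_j(v)=\sum_{a,i,b}\gamma^j_{a,i,b}\;a\,v_i\,b. \]
Here $a,b$ are words in $x,y$, and the coefficients do not depend on $N$. Since $L_j(v_c)=0$ for matrices of every size, we have
\[ \sum\gamma^j_{a,i,b}\,(a\,c\,x_i\,b-a\,x_i\,c\,b)=0 \]
in the free algebra on $x,y,c$. If $L_j\ne0$, fix a degree in which it is non-zero, and choose a term of that degree with $b$ as long as possible. The word $a\,c\,x_i\,b$ cannot cancel. Hence $\omega=0$.\qed

\begin{thebibliography}{99}
\bibitem{AET} A. Alekseev, B. Enriquez and C. Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara-Vergne equations}, Publ. Math. IH\'ES \textbf{112} (2010), 143--189.
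\bibitem{AM02} A. Alekseev and E. Meinrenken, \emph{Poisson geometry and the Kashiwara-Vergne conjecture}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002), 723--728.
\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{On the Kashiwara-Vergne conjecture}, Invent. Math. \textbf{164} (2006), 615--634.
\bibitem{AP} A. Alekseev and E. Petracci, \emph{Uniqueness in the Kashiwara-Vergne conjecture}, arXiv:math/0508077.
\bibitem{APS} A. Alekseev, M. Podkopaeva and P. \v Severa, \emph{On rational Drinfeld associators}, Selecta Math. \textbf{17} (2011), 47--65.
\bibitem{AT} A. Alekseev and C. Torossian, \emph{The Kashiwara-Vergne conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012), 415--463.
\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz operators}, 2nd ed., Springer, 2006.
\bibitem{Ca} F. Casas, \emph{Sufficient conditions for the convergence of the Magnus expansion}, J. Phys. A \textbf{40} (2007), 15001--15017.
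\bibitem{CBEG} W. Crawley-Boevey, P. Etingof and V. Ginzburg, \emph{Noncommutative geometry and quiver algebras}, Adv. Math. \textbf{209} (2007), 274--336.
\bibitem{DR} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.
\bibitem{Dr} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\on{Gal}(\bar\Q/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.
\bibitem{HM} R. Hain and M. Matsumoto, \emph{Weighted completion of Galois groups and Galois actions on the fundamental group of $\mathbb{P}^1-\{0,1,\infty\}$}, Compositio Math. \textbf{139} (2003), 119--167.
\bibitem{Ih} Y. Ihara, \emph{The Galois representation arising from $\mathbb{P}^1-\{0,1,\infty\}$ and Tate twists of even degree}, in: Galois groups over $\Q$, MSRI Publ. \textbf{16}, Springer, 1989, 299--313.
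\bibitem{KV} M. Kashiwara and M. Vergne, \emph{The Campbell-Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.
\bibitem{La} G. Lakos, \emph{Convergence estimates for the Magnus expansion II. $C^*$-algebras}, arXiv:1910.03328.
\bibitem{MN} P. C. Moan and J. Niesen, \emph{Convergence of the Magnus series}, Found. Comput. Math. \textbf{8} (2008), 291--301.
\bibitem{OAI} OpenAI, \emph{The Deligne-Drinfeld conjecture}, preprint, 2026, github.com/openai/math.
\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{To} C. Torossian, \emph{Sur la conjecture combinatoire de Kashiwara-Vergne}, J. Lie Theory \textbf{12} (2002), 597--616.
\bibitem{Wi} T. Willwacher, \emph{The Deligne-Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
\end{thebibliography}

\end{document}
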